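\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\supp}{supp}

\title{RC-positive K\"ahler metrics and rational connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
We prove that a compact K\"ahler manifold $X$ is projective and rationally connected if and only if $X\times\PP$ carries a K\"ahler metric whose curvature is uniformly RC-positive. In the proof we first construct, on an arbitrary compact K\"ahler manifold, such a metric with finitely many singular points. We then remove the singularities by moving them along very free rational curves.

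It follows that the rationally connected manifolds are exactly the K\"ahler images of compact manifolds with a uniformly RC-positive K\"ahler metric. Such a metric forces neither stable rationality nor positive total scalar curvature.
\end{abstract}

\section{Introduction}

Several positivity conditions on the curvature of a compact K\"ahler manifold imply that it is projective and rationally connected. Examples are positive Ricci curvature \cite{Cam,KMM}, positive holomorphic sectional curvature \cite{HW,YangCamb}, and the conditions $\mathrm{Ric}_k>0$ between the two \cite{Ni}. Yang \cite{YangForum} isolated a weak sufficient condition, uniform RC-positivity: at every point there is a vector $u$ with $R(u,\bar u,v,\bar v)>0$ for all $v\neq0$. Every K\"ahler metric with positive holomorphic sectional curvature satisfies it \cite[Theorem 5.1]{YangForum}.

The converse problem is to produce positive curvature from rational connectedness. For Hermitian metrics it has been solved. Li, Zhang, and Zhang \cite{LZZ} obtained metrics of positive mean curvature, and Qing, Sun, and Zhou \cite{QSZ} obtained uniformly RC-positive ones. The word ``uniformly'' cannot be dropped from this characterization, since every K3 surface has an RC-positive Hermitian metric by Chou and Wu \cite{CW} (the Fermat quartic is also treated in \cite{QSZ}).

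Much less is known for K\"ahler metrics. Positive Ricci curvature only reaches Fano manifolds, and a rationally connected manifold need not even be birational to a variety of Fano type \cite{Kry}. Zhang \cite{Zhang} constructed K\"ahler metrics of positive holomorphic sectional curvature on iterated point blow-ups of projective toric manifolds, which settles the case of surfaces. The constructions of \cite{CW,QSZ} use conformal changes $e^{-f}h$, and these destroy the K\"ahler condition. Within a K\"ahler class, a single function has to control the whole curvature tensor. Our main result shows that this can be done for every rationally connected manifold, after adding one factor $\PP$. Throughout, manifolds are connected and $\sigma$ is the Fubini--Study form of area one on $\PP$.

\begin{theorem}\label{main}
For a compact K\"ahler manifold $X$, the following are equivalent.
\begin{enumerate}
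\item[(1)] $X$ is projective and rationally connected.
\item[(2)] $X\times\PP$ admits a uniformly RC-positive K\"ahler metric.
\item[(3)] For every K\"ahler class $\alpha$ on $X$ and all sufficiently large $A$, the class $\alpha+A[\sigma]$ on $X\times\PP$ contains a uniformly RC-positive K\"ahler metric.
\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(1) is Yang's theorem, and the new part is (1)$\Rightarrow$(3). To our knowledge, this is the first characterization of rational connectedness in all dimensions by a pointwise condition on the curvature of a K\"ahler metric. We do not prove that $X$ itself carries such a metric, and that question remains open. Since rational connectedness passes to images, the factor $\PP$ disappears from the following formulation.

\begin{corollary}\label{cor image}
A compact K\"ahler manifold is projective and rationally connected if and only if it is the holomorphic image of a compact manifold with a uniformly RC-positive K\"ahler metric.
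\end{corollary}

Yau asked whether K\"ahler manifolds of positive holomorphic sectional curvature are unirational, and whether this curvature condition can detect rationality (see \cite[Section 1]{Zhang}). For uniformly RC-positive K\"ahler metrics, Theorem \ref{main} settles the second question and turns the first into a classical problem of algebraic geometry. It also separates this condition from the conditions $\mathrm{Ric}_k>0$, all of which imply positive scalar curvature.

\begin{corollary}\label{cor examples}
Let $\mathcal K$ be the class of compact complex manifolds that admit a uniformly RC-positive K\"ahler metric.
\begin{enumerate}
\item[(1)] $\mathcal K$ contains a fourfold that is not stably rational.
\item[(2)] All members of $\mathcal K$ are unirational if and only if all rationally connected projective manifolds are unirational.
\item[(3)] There is a uniformly RC-positive K\"ahler metric on a compact threefold whose total scalar curvature is negative.
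\end{enumerate}
\end{corollary}

The proof of Theorem \ref{main} has two parts. The first uses no rational curves. It shows that the obstruction to positivity can be concentrated at finitely many points, even on a torus or on a manifold of general type.

\begin{theorem}\label{punctured}
Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $n\geq2$. There are a finite set $Z\subset X$ and a continuous function $\varphi$ on $X$, smooth outside $Z$, such that $\omega_0+\ddb\varphi$ is a uniformly RC-positive K\"ahler metric on $X\setminus Z$.
\end{theorem}

To prove it, we add rapidly oscillating functions of one complex variable to the potential, in the spirit of the corrugations of Nash and Gromov \cite{Gro}. This makes the bisectional curvature positive outside thin neighborhoods of many local hypersurfaces. Where fewer than $n$ of these meet, a direction tangent to all of them is still positive. Each place where $n$ of them meet is replaced by a radial singularity.

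In the second part the metric on $X$ depends on a parameter $t\in\PP$. We smooth each singular point $q$, and we make the smoothing positively curved in the $t$-direction. By the maximum principle this is only possible outside a disc in $\PP$. Over that disc we keep the singularity, and we continue it along the graph of a very free rational curve through $q$. The normal bundle of this graph is ample, which allows us to smooth the singularity along the whole graph. Very free curves are also the source of positivity in \cite{QSZ}, where they enter through a conformal factor. The last step, making the base of a fibration large, goes back to Hitchin \cite{Hit}.

\section{Preliminaries}\label{sec 2}

\subsection{Uniform RC-positivity}

For a Hermitian holomorphic vector bundle $(E,h)$ over $X$ with Chern curvature $R^h$, we abbreviate
\[
R^h(u,v)=\langle R^h(u,\bar u)v,v\rangle_h,\qquad u\in T^{1,0}_xX,\ v\in E_x .
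\]

\begin{definition}
A vector $u\in T^{1,0}_xX$ is a \emph{positive direction} of $h$ if $R^h(u,v)>0$ for all nonzero $v\in E_x$. The metric $h$ is \emph{uniformly RC-positive} if it has a positive direction at every point. A K\"ahler metric is called uniformly RC-positive if it is so as a metric on $T^{1,0}X$.
\end{definition}

Positive directions form an open set. On a compact set, uniform RC-positivity holds with a uniform lower bound, so it survives $C^2$-small changes of $h$. We use the following theorem of Yang.

\begin{theorem}[{\cite[Theorem 1.3]{YangForum}}]\label{Yang}
If the tangent bundle of a compact K\"ahler manifold has a uniformly RC-positive Hermitian metric, then the manifold is projective and rationally connected.
\end{theorem}

In local coordinates we treat $u$ and $v$ as constant vectors, and $\nabla^k$ denotes Euclidean derivatives of order $k$. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and has support in $[0,1)$.

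\begin{lemma}\label{perturb}
Let $h$ and $h+p$ be Hermitian metrics, written in a holomorphic frame. Then
\begin{align}
R^h(u,v)&\geq-\partial_u\partial_{\bar u}h(v,v),\label{lower}\\
R^{h+p}(u,v)&\geq R^h(u,v)-\partial_u\partial_{\bar u}p(v,v)-C(|p|+|\nabla p|)|u|^2|v|^2,\label{lower 2}
\end{align}
where $C$ depends only on a bound for $h^{-1}\partial h$.
\end{lemma}

\begin{proof}
Completing the square in the local formula for the Chern curvature gives
\[
R^h(u,v)=\max_{v'}\big\{-\partial_u\partial_{\bar u}h(v,v)-2\operatorname{Re}\partial_uh(v,v')-h(v',v')\big\}.
\]
The choice $v'=0$ gives (\ref{lower}). The maximizer for $h$ satisfies $|v'|\leq C|u||v|$. Inserting it into the same formula for $h+p$ gives (\ref{lower 2}).
\end{proof}

For a real function $\Phi$ on an open subset of $\C^n$, put
\[
L\Phi(v)=\partial_v\partial_{\bar v}\Phi,\qquad \D\Phi(u,v)=-\partial_u\partial_{\bar u}\partial_v\partial_{\bar v}\Phi .
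\]
If $\Phi$ is strictly plurisubharmonic, then $L\Phi$ is the K\"ahler metric with potential $\Phi$, and its curvature is at least $\D\Phi$ by (\ref{lower}).

\subsection{Radial potentials}

The \emph{radial direction} at $z\in\C^n\setminus\{0\}$ is the vector $u=z$.

\begin{lemma}\label{tail}
There are $c,\gamma>0$ such that, at every $z\neq0$,
\[
\D(-|z|)(u,v)\geq c\,|z|^{-3}|u|^2|v|^2\qquad\text{whenever }|u-z|\leq\gamma|z|.
\]
\end{lemma}

\begin{proof}
We have
\[
L|z|(v)=\frac{|v|^2}{2|z|}-\frac{|\langle v,z\rangle|^2}{4|z|^3}\geq\frac{|v|^2}{4|z|}.
\]
Replacing $z$ by $\lambda z$ multiplies $L|z|(v)$ by $|\lambda|^{-1}$, and $\partial_\lambda\partial_{\bar\lambda}|\lambda|^{-1}=1/4$ at $\lambda=1$. So $\D(-|z|)(z,v)\geq|v|^2/(16|z|)$. The lemma follows by continuity and homogeneity.
\end{proof}

The function $|z|^2-|z|$ is not plurisubharmonic near the origin. We continue it inward in another way, using the momentum profile of the Calabi ansatz (see \cite{HS}). For $s<0$, set
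\[
Q(s)=\exp\big(2s+\sqrt{-s}\big).
\]

\begin{lemma}\label{model}
There is a smooth strictly plurisubharmonic $U(n)$-invariant function $P$ on $\C^n\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(1)] The radial direction is a positive direction of $LP$ everywhere.
\item[(2)] $P=|z|^2-|z|$ for $|z|\geq1$.
\item[(3)] $P=c_1+Q(\log|c_2z|^2)$ near $0$, for constants $c_1\in\mathbb R$ and $c_2>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard an invariant function $P$ as a function of $s=\log|z|^2$, and put $\tau=dP/ds$. The form $LP$ has the eigenvalue $e^{-s}\tau$ on $z^\perp$ and the eigenvalue $e^{-s}\tau'$ on $\C z$. This splitting is constant along the line $\C z$. Hence $P$ is strictly plurisubharmonic and satisfies (1) exactly when $\tau,\tau'>0$, $(\log\tau)''<0$, and $(\log\tau')''<0$. Write $\tau'=\phi(\tau)$, so that
\[
(\log\tau)'=\phi(\tau)/\tau,\qquad(\log\tau')'=\phi'(\tau).
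\]
It is therefore enough that $\phi>0$ and $\phi''<0$ on $(0,\infty)$, and that $\phi(0+)=0$.

For $|z|^2-|z|$ on $|z|\geq1$, the function $\log\tau'=s+\log(1-e^{-s/2}/4)$ has negative second derivative. So its profile has $\phi''<0$ on $[1/2,\infty)$, and one computes $\phi(1/2)=3/4$ and $\phi'(1/2)=7/6$. For $Q$, we have
\[
(\log\tau')''=-\tfrac14|s|^{-3/2}+O(|s|^{-5/2})\qquad\text{as }s\to-\infty.
\]
So its profile has $\phi''<0$ near $\tau=0$, with $\phi(0+)=0$ and $\phi'(0+)=2$. The chord from $(0,0)$ to $(1/2,3/4)$ has slope $3/2$, which lies strictly between $7/6$ and $2$. The two profiles can thus be joined to a single profile with $\phi''<0$. Now solve $\tau'=\phi(\tau)$ with $\tau(0)=1/2$, and integrate $\tau$ with $P=0$ at $s=0$. A profile determines the potential up to a translation in $s$ and an additive constant, which gives (2) and (3).
\end{proof}

We put $P_b(z)=b^2P(z/b)$ for $b>0$, and $P_0(z)=|z|^2$. Then
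\begin{equation}\label{Pb}
P_b(z)=|z|^2-b|z|\qquad\text{for }|z|\geq b,
\end{equation}
so $P_b(z)$ is smooth in $(b,z)$ for $b\geq0$ and $z\neq0$. By invariance, $P_b$ is defined on any Hermitian vector space of dimension $n$.

\subsection{Families of K\"ahler metrics}

Let $(X,\omega_0)$ be a compact K\"ahler manifold, let $t$ be the affine coordinate on $\PP$, and let $V$ be the pullback of $T^{1,0}X$ to $X\times\PP$. We call the submanifolds $X\times\{t\}$ \emph{slices}. Let $\varphi$ be a smooth real function on an open subset of $X\times\PP$. If $\omega_0+\ddb\varphi$ is positive on each slice, it defines a Hermitian metric $h_\varphi$ on $V$. We call $\varphi$ \emph{admissible} if, in addition, $h_\varphi$ is uniformly RC-positive. Note that a positive direction of the K\"ahler metric on a slice is a positive direction of $h_\varphi$.

\begin{lemma}\label{adiabatic}
If $\varphi$ is admissible on all of $X\times\PP$, then $\omega_0+A\sigma+\ddb\varphi$ is a uniformly RC-positive K\"ahler metric for all large $A$.
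\end{lemma}

\begin{proof}
Cover $X\times\PP$ by finitely many compact product charts $(z,t)$. In the holomorphic frame $\partial_{z_1},\dots,\partial_{z_n},A^{-1/2}\partial_t$, the matrix of the form converges in $C^2$ to that of $h_\varphi\oplus\sigma$ as $A\to\infty$. By openness, $h_\varphi$ has at each point a positive direction $u$ with $dt(u)\neq0$. Such a $u$ is a positive direction of $h_\varphi\oplus\sigma$.
\end{proof}

Let $f:\PP\to X$ be holomorphic, let $\Gamma\subset X\times\PP$ be its graph, and put $T_f=f^*T^{1,0}X$. A \emph{slice coordinate} along $\Gamma$ is a smooth map $w$ from a neighborhood of $\Gamma$ to $T_f$ which sends the slice over $t$ holomorphically to $T^{1,0}_{f(t)}X$, with value $0$ and differential the identity at $f(t)$. Slice coordinates exist locally in $t$, and they can be patched by a partition of unity on $\PP$. In the same way we find a smooth function $\varphi_0$ near $\Gamma$ that is a potential of $\omega_0$ on each slice. We call $\varphi_0+\varphi$ a \emph{potential} of $h_\varphi$. Any smooth function that is pluriharmonic on the slices can be absorbed into $\varphi_0$. Changing the potential inside a smaller neighborhood of $\Gamma$ amounts to changing $\varphi$ there.

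The next lemma is the only place where ampleness is used.

\begin{lemma}\label{fill}
Assume that $T_f$ is ample. Let $\varphi$ be admissible on $U\setminus\Gamma$, where $U$ is a neighborhood of $\Gamma$. Suppose that near $\Gamma$ the metric $h_\varphi$ has the potential
\[
B(t)\,Q(\log|w|^2_{H_0}),
\]
where $w$ is a slice coordinate, $B>0$ is smooth, and $H_0$ is a Hermitian metric on $T_f$. Then $\varphi$ can be changed in an arbitrarily small neighborhood of $\Gamma$ so that it becomes smooth and admissible on $U$.
\end{lemma}

\begin{proof}
The bundle $T_f$ is a sum of line bundles of positive degree, so it has a metric $H$ of positive curvature. We first replace $(B,H_0)$ by $(1,H)$. Let $s=\log|w|_H^2$, and let $\theta=\chi(-s/\ell)$ with $\ell$ large. Define
\[
B_\theta=\theta B+1-\theta,\qquad H_\theta'=\theta H_0+(1-\theta)H,\qquad \Phi=B_\theta\,Q(\log|w|^2_{H'_\theta}).
\]
This is the old potential for $-s\leq\ell/2$. For $-s\geq\ell$ it equals $Q(s)$, whose radial direction is positive by Lemma \ref{model}. On $\ell/2\leq-s\leq\ell$ we have $\Phi=Q(s)F$, where
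\[
F=B_\theta\exp\big(2d+\sqrt{-s-d}-\sqrt{-s}\big),\qquad d=\log\big(|w|^2_{H'_\theta}/|w|_H^2\big).
\]
On a fixed slice, $F$ is a function of $s$ and of $[w]\in\mathbb P^{n-1}$. Its derivatives are bounded, and each differentiation in $s$ gains a factor $O(\ell^{-1})$. The same holds for $Q'/Q$ and $Q''/Q$. Therefore
\[
L\Phi=e^{s+\sqrt{-s}}M(s,[w]),\qquad\partial_s^2M=O(\ell^{-2}).
\]
Moreover $M=B_\theta|w|_H^{-2}L(|w|^4_{H'_\theta})+O(\ell^{-1/2})$, where $\theta$ is held fixed in computing the Levi form. So $M$ is uniformly positive definite. Along a line through the origin, $[w]$ is constant and $s$ is harmonic. By the formula for a conformal change and (\ref{lower}), the curvature in the radial direction is at least
\[
e^{s+\sqrt{-s}}\big(\tfrac14|s|^{-3/2}M-\partial_s^2M\big).
\]
This is positive definite for large $\ell$, uniformly in $t$. We may thus assume that the potential is $Q(\log|w|_H^2)$ near $\Gamma$.

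Choose a smooth function $\kappa$ on $[0,\infty)$ such that $\kappa(x)=x^2$ for $x\geq1$, the derivative $\kappa'$ is positive and is constant near $0$, and $\log\kappa'(e^s)$ is convex in $s$. Then $\kappa''\geq0$. On the total space of $T_f$, with fiber variable $W$, the fiberwise Levi form of $\kappa(|W|_H^2)$ is a Hermitian metric $h_\infty$ on the vertical tangent bundle.

We claim that $h_\infty$ is uniformly RC-positive. Near $t_0$, take a holomorphic frame in which
\[
|W|_H^2=|W|^2-|t-t_0|^2\,\Theta(W)+O(|t-t_0|^3),
\]
where $\Theta$ is a positive definite Hermitian form. The function $k=\log\kappa'(|W|^2)$ is plurisubharmonic, and $\partial k(W)\geq0$. At $t=t_0$, inequality (\ref{lower}) gives
\[
R^{h_\infty}(\partial_t,v)\geq L(e^k\Theta)(v)=e^k\big[\Theta\big(v+\partial k(v)W\big)+\Theta(W)\,Lk(v)\big].
\]
If $v+\partial k(v)W=0$, then applying $\partial k$ gives $\partial k(v)=0$, and hence $v=0$. This proves the claim.

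Finally, put $W=w/r$ with $r$ small. The potential is $Q(\log r^2)\,Q_r$, where
\[
Q_r=\frac{Q(\log r^2+\log|W|_H^2)}{Q(\log r^2)}\longrightarrow|W|_H^4\qquad(r\to0)
\]
smoothly on $1\leq|W|_H\leq4$. On $|W|_H\leq4$, replace $Q_r$ by
\[
\chi(|W|_H/4)\,\kappa(|W|_H^2)+\big(1-\chi(|W|_H/4)\big)Q_r .
\]
This function is smooth across $\Gamma$ and converges smoothly to $\kappa(|W|_H^2)$. Near a point of $\Gamma$, take coordinates $z$ on $X$, put $x=z-z(f(t))$, and trivialize $T_f$ by the $\partial_{z_j}$. Then $(x/r,t)$ are holomorphic coordinates, in which $W=x/r+O(r)$ together with all derivatives. So in these coordinates the new metric, divided by $Q(\log r^2)$, converges in $C^2$ to $h_\infty$ on $|W|_H\leq4$. It is therefore uniformly RC-positive for small $r$.
\end{proof}

\section{Proofs of the main results}

Theorem \ref{punctured} follows from the next proposition, because $P$ extends continuously to the origin.

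\begin{proposition}\label{static}
Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $n\geq2$, and let $R>0$. There are a finite set $Z\subset X$ and $\varphi\in C^\infty(X\setminus Z,\mathbb R)$ with the following properties.
\begin{enumerate}
\item[(1)] $\omega_0+\ddb\varphi$ is a uniformly RC-positive K\"ahler metric on $X\setminus Z$.
\item[(2)] The points of $Z$ are the centers of disjoint coordinate balls $\{|z|\leq R\}$. On each of them $\varphi_0+\varphi=\lambda P(z)$, for some potential $\varphi_0$ of $\omega_0$ and some constant $\lambda>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Using a finite atlas and affine changes of coordinates, we fix for each $q\in X$ a chart $z$ centered at $q$ and unitary at $q$, with bounds independent of $q$.

\emph{Step 1: local functions in general position.} We construct finitely many compact balls $K_j$, holomorphic functions $\zeta_j$ near $K_j$ with $|d\zeta_j|\leq2$, and smooth functions $a_j\geq0$ supported in the interior of $K_j$, such that the following hold at every $x\in X$:
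\begin{gather}
\text{any $n$ or fewer of the covectors $d\zeta_j(x)$ with $x\in K_j$ are linearly independent,}\label{gp}\\
R^{\omega_0}(u,v)+\sum_ja_j|d\zeta_j(u)|^2|d\zeta_j(v)|^2\geq3|u|^2|v|^2.\label{big}
\end{gather}

Take a maximal $\delta$-separated subset of $X$ with $\delta$ small. List each of its points $2n-1$ times, as $x_1,x_2,\dots$, and let $K_j$ be the closed ball of radius $3\delta$ about $x_j$. Each $K_j$ meets at most $N=N(n)$ of these balls. We choose the $\zeta_j$ one after another, each linear in the chart at $x_j$. We require that $d\zeta_j(x_j)$ be a unit covector at distance at least $\epsilon_0$ from the span of any $n-1$ or fewer of the $d\zeta_i(x_j)$ with $i<j$ and $K_i\cap K_j\neq\emptyset$. The number of these proper subspaces is bounded in terms of $n$, so this is possible with $\epsilon_0=\epsilon_0(n)>0$. The differentials vary by $O(\delta)$ over distances $O(\delta)$. By induction on $k\leq n$, the wedge product of $k$ of them at a common point has norm at least $\epsilon_0^{k-1}-O(\delta)$. So (\ref{gp}) holds for small $\delta$, which we now fix.

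Choose $a_j$ positive on the closed ball of radius $\delta$ about $x_j$. At each point at least $2n-1$ of the $a_j$ are positive. By (\ref{gp}), a nonzero vector is annihilated by at most $n-1$ of the corresponding $d\zeta_j$. The sum in (\ref{big}) is thus positive for $u,v\neq0$, and (\ref{big}) holds after multiplying all $a_j$ by a large constant.

\emph{Step 2: the oscillating potential.} Let $\eta>0$ be small, and put
\[
s_k=\eta^{4^k}\quad(0\leq k\leq N+1),\qquad r=s_{N+1}.
\]
We will fix $\eta$ first and then let a second parameter $\varepsilon$ tend to $0$. The constants $C,c',c_0,\Lambda$ below are independent of both $\eta$ and $\varepsilon$. The constants in $O(\cdot)$ may depend on $\eta$.

Let $\mu\geq0$ be a smooth function of integral one supported in the unit disc. On the torus $\C/\mathbb Z[\sqrt{-1}]$, put $p(y)=1-r^{-2}\mu(y/r)$. Let $d(y)$ be the distance from $y$ to the lattice. Then $p$ has mean zero, and $p(y)=1$ for $d(y)\geq r$. Let $G$ be the real periodic function of mean zero with
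\[
-\partial_y^2\partial_{\bar y}^2G=p .
\]
It is the convolution of $r^{-2}\mu(\cdot/r)$ with the Green function of $\partial_y^2\partial_{\bar y}^2$, whose singularity is a multiple of $|y|^2\log|y|$. Hence
\begin{equation}\label{Green}
|\nabla^2G|\leq C\log(1/r),\qquad|\nabla^kG(y)|\leq C\,d(y)^{2-k}\quad\text{for }k=3,4\text{ and }d(y)\geq2r .
\end{equation}
Define $\psi=\varepsilon^4\sum_ja_jG(\zeta_j/\varepsilon)$. Its $C^3$ norm is $O(\varepsilon)$, and in each of our charts
\begin{equation}\label{osc}
\D\psi(u,v)=\sum_ja_j\,p(\zeta_j/\varepsilon)|d\zeta_j(u)|^2|d\zeta_j(v)|^2+O(\varepsilon)|u|^2|v|^2.
\end{equation}

Call $\{x\in\supp a_j:d(\zeta_j(x)/\varepsilon)\leq r\}$ the $j$th \emph{wall}, and call a point a \emph{crossing} if it lies in at least $n$ walls. If $x$ is not a crossing, there is $u\neq0$ with $d\zeta_j(u)=0$ for every wall containing $x$. For this $u$, the sums in (\ref{big}) and (\ref{osc}) agree. By (\ref{lower 2}), $u$ is then a positive direction of $\omega_0+\ddb\psi$ when $\varepsilon$ is small. It remains to treat the crossings.

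\emph{Step 3: grouping the crossings.} Let $q$ be a crossing, let $z$ be the chart at $q$, and put $\xi=z/\varepsilon$. For small $\varepsilon$, only indices $j$ with $q\in K_j$ matter on $|\xi|\leq1$. There are at most $N$ of them. For these,
\[
\zeta_j/\varepsilon=y_j+l_j(\xi)+O(\varepsilon),\qquad y_j=\zeta_j(q)/\varepsilon,\quad l_j=d\zeta_j(q),
\]
together with all derivatives in $\xi$. One of the $N+1$ intervals $(s_{k+1},s_k]$ contains none of the numbers $d(y_j)$. Fix such a $k$, and write
\[
s=s(q)=s_k,\qquad m=s^4=s_{k+1}\geq r .
\]
Call $j$ \emph{near} if $d(y_j)\leq m$, and \emph{far} if $d(y_j)>s$. On the ball $|\xi|\leq s/4$, a far index has $d(y_j+l_j(\xi))\geq s/2$, so its wall misses the ball. The wall of a near index meets the ball only where $|l_j(\xi)|\leq3m$. By (\ref{gp}) and compactness, there is a constant $\Lambda\geq1$ with the following property.
\begin{itemize}
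\item[($*$)] If $|\xi|\geq\Lambda m$, then at most $n-1$ near indices satisfy $|l_j(\xi)|\leq4m$. The common kernel of these $l_j$ contains a vector $u_\xi$ with $|u_\xi-\xi|\leq\gamma|\xi|$.
\end{itemize}
Here $\gamma$ is the constant of Lemma \ref{tail}, and we may assume $\gamma<1$. In particular, every crossing in $|\xi|\leq s/4$ lies in $|\xi|<\Lambda m$. We take $\eta$ so small that $2\Lambda m<s/20$.

Let $B_q=\{|\xi|\leq s/10\}$. We select crossings one at a time. At each stage we take a crossing $q$ with $s(q)$ largest among those for which $B_q$ is disjoint from the balls already selected. This process ends with a finite set $Z$. If $q'$ is any crossing, then $B_{q'}$ meets some $B_q$ with $q\in Z$ and $s(q)\geq s(q')$. For small $\varepsilon$, the point $q'$ then lies in the ball $|\xi|\leq s/4$ about $q$, and hence in $B_q$. So the disjoint balls $B_q$, $q\in Z$, contain all crossings.

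\emph{Step 4: the modification on $B_q$.} Let $E_j(\xi)$ be the function $a_j(q)G(y_j+l_j(\xi))$ minus its first order Taylor polynomial at $\xi=0$, and let $E=\sum_jE_j$. On $|\xi|\leq1$, we have
\begin{equation}\label{limit}
\varepsilon^{-4}\psi=E+(\text{affine function})+O(\varepsilon)
\end{equation}
together with all derivatives in $\xi$. Put $b=c_0s^3\varepsilon^3$, and add to $\psi$ the function
\begin{equation}\label{added}
-\chi(10|\xi|/s)\,b|z|-\varepsilon^4\chi\big(|\xi|/(2\Lambda m)\big)E(\xi),
\end{equation}
which is supported in $B_q$. Note that $b|z|=\varepsilon^4c_0s^3|\xi|$, and that $\D$ of $\varepsilon^4F(z/\varepsilon)$ in the variable $z$ equals $\D F$ in the variable $\xi$. By scaling, we can fix $c_0>0$ so that the first term of (\ref{added}) contributes at most $|u|^2|v|^2$ to $|\D|$ on $|\xi|\geq s/20$. On $|\xi|\geq\Lambda m$ the whole perturbation is $O(\varepsilon)$ in $C^3$, so the last term of (\ref{lower 2}) is negligible there. We consider three regions.

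Suppose $2\Lambda m\leq|\xi|\leq s/10$, and take $u=u_\xi$. For each $j$, either $l_j(u)=0$ or $p(y_j+l_j(\xi))=1$. By (\ref{big}), $R^{\omega_0}+\D E$ is at least $(3-O(\varepsilon))|u|^2|v|^2$. The first term of (\ref{added}) contributes at least $-|u|^2|v|^2$ for $|\xi|\geq s/20$. For $|\xi|\leq s/20$ its contribution is positive, by Lemma \ref{tail}. So $u$ is a positive direction.

Suppose $\Lambda m\leq|\xi|\leq2\Lambda m$, and again take $u=u_\xi$. By (\ref{Green}), we have
\[
|\nabla^kE_j|\leq Cm^{2-k}\log(1/r)
\]
for $k\leq2$. The same bound holds for $k=3,4$ unless $j$ is near and $|l_j(\xi)|\leq4m$. In that case $l_j(u)=0$, so $\partial_uE_j=\partial_{\bar u}E_j=0$ identically, and only the derivatives of $E_j$ of order at most two occur in $\D((1-\chi)E_j)(u,v)$. Hence
\[
\big|\D\big((1-\chi(|\xi|/(2\Lambda m)))E\big)(u,v)\big|\leq Cs^{-8}\log(1/r)|u|^2|v|^2.
\]
By Lemma \ref{tail}, the term $-b|z|$ contributes at least $c's^3m^{-3}|u|^2|v|^2=c's^{-9}|u|^2|v|^2$. Since $s\log(1/r)\leq4^{N+1}\eta\log(1/\eta)$, this dominates both the previous term and $R^{\omega_0}$ when $\eta$ is small. So $u$ is a positive direction.

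Suppose $|\xi|\leq\Lambda m$. By (\ref{limit}), after absorbing a pluriharmonic function into $\varphi_0$, the full potential is
\[
|z|^2-b|z|+e(z).
\]
Here $e$ is the sum of the cubic Taylor remainder of $\varphi_0$ and a function $\varepsilon^5F(z/\varepsilon)$, where $F$ vanishes to first order at $0$ and has derivatives $O(1)$. Thus $|\nabla^4e|\leq C$ for small $\varepsilon$. On $|z|\leq\varepsilon^2$, we have $\nabla^ke=O(\varepsilon^{6-2k})$ for $0\leq k\leq4$. Replace this potential by
\[
P_b(z)+\big(1-\chi(|z|/\varepsilon^2)\big)e(z).
\]
By (\ref{Pb}), nothing changes for $|z|\geq\varepsilon^2$. We check the radial direction, using (\ref{lower}) and Lemma \ref{tail}.
\begin{itemize}
\item For $|z|\geq\varepsilon^2$, its curvature is at least $(c's^{-9}-C)|z|^2|v|^2$. This is positive for small $\eta$, which we now fix.
\item For $\varepsilon^2/2\leq|z|\leq\varepsilon^2$, it is at least $(c's^3\varepsilon-O(\varepsilon^2))|v|^2$. This is positive for small $\varepsilon$.
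\item For $0<|z|\leq\varepsilon^2/2$, the potential is $P_b$, and Lemma \ref{model} applies.
\end{itemize}

Outside the balls $|z|\leq\varepsilon^2/2$, the new form differs from $\omega_0$ by $O(\varepsilon)$, so it is positive. This proves (1). In the coordinate $z/b$, the potential is $b^2P$ on a ball of radius $\varepsilon^2/(2b)$. This radius tends to infinity as $\varepsilon\to0$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) implies (2). If (2) holds, then $X\times\PP$ is projective and rationally connected by Theorem \ref{Yang}, and so is $X$.

Assume (1), and let $\omega_0\in\alpha$ be a K\"ahler metric. If $n=\dim X\leq1$, a product of round metrics proves (3). So let $n\geq2$. By Lemma \ref{adiabatic}, it suffices to find an admissible function on all of $X\times\PP$.

\emph{Step 1: smoothing the singular points outside a disc.} Let $\nu$ be a smooth strictly plurisubharmonic function on $\C^n$ with
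\[
\nu=\tfrac35+\tfrac1{10}|z|^2\quad\text{for }|z|\leq\tfrac12,\qquad\nu=|z|\quad\text{for }|z|\geq1.
\]
On the unit ball one can take a regularized maximum of these two functions. By Lemma \ref{tail}, there is $M>0$ such that
\begin{equation}\label{M}
\D(-\beta\nu-\beta'|z|)(z,v)>0\qquad\text{for }z,v\neq0,\ 0\leq\beta\leq2,\ \beta'\geq M.
\end{equation}
The function $\beta_1(t)=1+(1+4|t|^2)^{-1}$ is strictly subharmonic on $\{|t|\geq1\}\subset\PP$, including the point $\infty$. Choose a smooth $\beta_2\geq0$ on $\PP$ such that $\beta_2\geq M$ for $|t|\leq1$, $\beta_2$ is a convex function of $\log|t|$ for $|t|\geq1$, and $\beta_2=0$ for $|t|\geq2$.

For a large constant $\rho$, put $\nu_\rho(z)=\rho\,\nu(z/\rho)$ and $g(t)=1-\beta_1(t)/(10\rho)$. For $R\geq4\rho^2$, define
\[
\Phi(z,t)=
\begin{cases}
g\,P_{\beta_2/g}(z)-\frac35\rho\beta_1,&|z|\leq\rho/2,\\[2pt]
|z|^2-\beta_1\nu_\rho(z)-\beta_2|z|,&\rho/4\leq|z|\leq2\rho,\\[2pt]
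|z|^2-(\beta_1+\beta_2)^{\chi(\log|z|/\log R)}\,|z|,&|z|\geq\rho .
\end{cases}
\]
When $\rho$ is large, these formulas agree on the overlaps by (\ref{Pb}), and $\Phi$ is strictly plurisubharmonic on each slice. The function $\Phi$ is smooth outside $\{0\}\times\supp\beta_2$, and it equals $P(z)$ near $|z|=R$. At every point where it is smooth, we have a positive direction:
\begin{itemize}
\item If $|z|\geq\rho$, the radial direction is positive for large $R$, by Lemma \ref{tail}. Indeed, the coefficient of $|z|$ is at least one, and its $k$th derivatives in $z$ are $O(|z|^{-k}/\log R)$ for $k\geq1$.
\item If $0<|z|\leq\rho/2$ and $\beta_2(t)>0$, the radial direction is positive by Lemma \ref{model}.
\item If $\rho/2\leq|z|\leq\rho$ and $|t|\leq1$, the radial direction is positive by (\ref{M}) and scaling.
\item At the remaining points we have $|t|\geq1$, and $\Phi$ is given nearby by the second formula. By (\ref{lower}), the curvature in the direction $\partial_t$ is at least
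\[
(\partial_t\partial_{\bar t}\beta_1)\,L\nu_\rho+(\partial_t\partial_{\bar t}\beta_2)\,L|z|>0.
\]
The second term is absent at $z=0$, and at $t=\infty$ we use the coordinate $1/t$.
\end{itemize}

Apply Proposition \ref{static} with this $R$, and pull the resulting function back to $X\times\PP$. On the ball around each $q\in Z$, replace $\lambda P(z)$ by $\lambda\Phi(z,t)$. We obtain a function that is admissible outside $Z\times\supp\beta_2$.

\emph{Step 2: placing the singular set on rational curves.} For each $q\in Z$, there is a map $f_q:\PP\to X$ with $f_q(0)=q$ and $T_{f_q}$ ample \cite[Theorem IV.3.9]{Kol}. The set $Z$ has codimension at least two. After a general deformation fixing $f_q(0)$, the image of $f_q$ therefore misses $Z\setminus\{q\}$ \cite[Proposition II.3.7]{Kol}.

Choose disjoint closed discs $\Delta_q\subset\{|t|>5\}$. Precompose $f_q$ with an automorphism of $\PP$ that maps $\PP\setminus\Delta_q$ into a small neighborhood of $0$. Then $f_q$ is as close as we like to the constant $q$ outside $\Delta_q$. The graphs $\Gamma_q$ are now pairwise disjoint. Indeed, if $q\neq q'$, then a given $t$ lies outside one of the two discs, say $\Delta_q$. So $f_q(t)$ is close to $q$ and does not belong to $f_{q'}(\PP)$.

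In the chart at $q$, let $y(t)$ be $z(f_q(t))$ multiplied by a fixed cutoff function that equals $1$ for $|t|\leq4$ and $0$ for $|t|\geq5$. We can make $y$ arbitrarily small in $C^4$. Replace $\Phi(z,t)$ by
\[
\Phi\big(z-\chi(|z|/R)\,y(t),\,t\big).
\]
On $\{|z|<R/2,\ |t|<4\}$, this is composition with a biholomorphism that preserves the slices, so admissibility is kept. On the rest of $\{|z|\leq R\}\times\PP$, it is a small perturbation on a compact set away from the singularities. The resulting function is thus admissible outside $\bigcup_q\Gamma_q\cap\{|t|\leq2\}$.

All further changes take place in disjoint neighborhoods of the graphs, so we fix one graph $\Gamma$ of a map $f$. Choose a slice coordinate $w$ along $\Gamma$ with $w=z-y(t)$ for $|t|\leq4$. Near $\Gamma\cap\{|t|\leq4\}$, we have the potential $\lambda gP_{\beta_2/g}(w)$. In particular, the slice metrics have constant coefficients in $w$ near $\Gamma$ for $2\leq|t|\leq4$.

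\emph{Step 3: making the slices nonnegatively curved near $\Gamma$.} Take finitely many smooth sections that generate $T_f^*$, together with their pairwise sums, and call them $\lambda_j$. Then
\[
\sum_j|\lambda_j(u)|^2|\lambda_j(v)|^2>0\qquad\text{for }u,v\neq0.
\]
Let $\vartheta\geq0$ be a smooth function supported in a small neighborhood of $\Gamma$ and in $\{|t|\geq3\}$. We require that near $\Gamma$ it depend only on $t$ and equal $1$ for $|t|\geq4$. For $K,\delta>0$, let $F:\mathbb R\to\mathbb R$ be the solution of
\[
F''''(x)=-K\chi(|x|/\delta),\qquad F(0)=F'(0)=F''(0)=F'''(0)=0 .
\]
Add $\vartheta\sum_jF(\operatorname{Re}\lambda_j(w))$ to the potential.

At points of $\Gamma$ with $|t|\geq4$, the curvature of the slice increases by $\frac K{16}\sum_j|\lambda_j(u)|^2|\lambda_j(v)|^2$. Fix $K$ so large that the bisectional curvature becomes positive there. For $3\leq|t|\leq4$, the slice metric had constant coefficients near $\Gamma$, and the added function has $\D\geq0$ there. So the bisectional curvature is nonnegative near $\Gamma$ by (\ref{lower}).

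On bounded sets, $F$ is $O(\delta)$ in $C^3$, and $F''''\leq0$. Hence the change $p$ of the metric on $V$ satisfies
\[
|p|+|\nabla p|=O(\delta),\qquad-\partial_u\partial_{\bar u}p\geq-O(\delta)|u|^2
\]
for every vector $u$ tangent to $X\times\PP$. By (\ref{lower 2}), admissibility is kept for small $\delta$. We have arranged that the slices with $|t|\geq3$ have nonnegative bisectional curvature in a neighborhood of $\Gamma$.

\emph{Step 4: continuing the singularity along $\Gamma$.} Define a Hermitian metric on $T_f$ to be the slice metric at $f(t)$ for $|t|\geq2$, and $\lambda g(t)$ times the Euclidean metric for $|t|\leq4$. The two definitions agree on the overlap. From now on, $|w|$ and $P_b(w)$ refer to this metric. After absorbing pluriharmonic terms into $\varphi_0$, the potential near $\Gamma$ is
\[
P_{b_0(t)}(w)+e(w,t).
\]
Here $b_0=\beta_2\sqrt{\lambda/g}$ vanishes for $|t|\geq2$, while $e=O(|w|^3)$ is smooth and vanishes for $|t|\leq3$. Fix a small $r_0>0$. For a much smaller constant $b>0$, replace this potential by
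\[
P_{b_0(t)+b\chi(|w|/r_0)}(w)+\big(1-\chi(b^{-2/3}|w|)\big)e(w,t).
\]
On $r_0/2\leq|w|\leq r_0$, the change is $O(b)$ in $C^4$, so admissibility is kept. On $0<|w|\leq r_0/2$, the slice forms are positive for small $b$, and we claim that the radial direction is positive.
\begin{itemize}
\item If $|t|\leq3$ or $|w|\leq b^{2/3}/2$, the potential on the slice is $P_{b_0(t)+b}$, and Lemma \ref{model} applies.
\item If $|t|\geq3$ and $b^{2/3}/2\leq|w|\leq b^{2/3}$, the potential is $|w|^2-b|w|+(1-\chi)e$. By (\ref{lower}) and Lemma \ref{tail}, the radial curvature is at least $(cb^{1/3}-Cb^{2/3})|v|^2$.
\item If $|t|\geq3$ and $b^{2/3}\leq|w|\leq r_0/2$, we have added $-b|w|$ to the potential of a metric with nonnegative bisectional curvature. By (\ref{lower 2}) and Lemma \ref{tail}, the radial curvature is at least $b(c/|w|-C)|v|^2$.
\end{itemize}
Here $C$ is independent of $b$ and $r_0$. So the claim holds when $r_0$, and then $b$, are small.

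\emph{Step 5: conclusion.} After carrying out Steps 3 and 4 for every $q\in Z$, we have an admissible function on the complement of the disjoint graphs $\Gamma_q$. Near each graph its potential is $P_{b_0(t)+b}(w)$. By Lemma \ref{model}(3), up to a function of $t$, this equals
\[
(b_0+b)^2\,Q\Big(\log\frac{c_2^2|w|^2}{(b_0+b)^2}\Big).
\]
Since each $T_{f_q}$ is ample, Lemma \ref{fill} turns it into a smooth admissible function on $X\times\PP$. Lemma \ref{adiabatic} now gives (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor image}]
If $X$ is projective and rationally connected, use Theorem \ref{main} and the projection $X\times\PP\to X$. Conversely, a compact manifold with a uniformly RC-positive K\"ahler metric is projective and rationally connected by Theorem \ref{Yang}. A compact K\"ahler manifold that is a holomorphic image of it is Moishezon, hence projective, and is rationally connected.
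\end{proof}

\begin{proof}[Proof of Corollary \ref{cor examples}]
For (1), take $X\times\PP$, where $X$ is the Artin--Mumford threefold \cite{AM}, which is unirational and not stably rational.

For (2), every member of $\mathcal K$ is rationally connected by Theorem \ref{Yang}. Conversely, if $X$ is rationally connected, then $X\times\PP\in\mathcal K$, and unirationality of $X\times\PP$ implies that of $X$.

For (3), let $X$ be the blow-up of $\mathbb P^2$ at the base points of a general pencil of quartics. The class $F$ of a fiber of $X\to\PP$ is nef, and $c_1(X)\cdot F=-4$. So there is a K\"ahler class $\alpha$ close to $F$ with $c_1(X)\cdot\alpha<0$. The total scalar curvature in the class $\alpha+A[\sigma]$ is a positive multiple of
\[
c_1(X\times\PP)\cdot(\alpha+A[\sigma])^2=2A\,c_1(X)\cdot\alpha+2\alpha^2 .
\]
For large $A$ this is negative, and the class contains a uniformly RC-positive K\"ahler metric by Theorem \ref{main}.
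\end{proof}

\end{document}
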